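\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rmk}[thm]{Remark}
  \newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\mcat}{mcat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\numberwithin{equation}{section}

\title{A short proof of the upper bound for the Lusternik-Schnirelmann category of relative Sullivan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhou proved that a relative Sullivan algebra whose base and fiber have Lusternik-Schnirelmann categories $m$ and $n$ has category at most $(m+1)(n+1)-1$, and at most $(m+1)n$ if it is minimal and $n\geq 1$. We give a short proof of both bounds, using an invariant of modules that is subadditive on short exact sequences. The argument also applies to module categories and to the Toomer invariant. An example shows that the second bound is sharp.
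\end{abstract}

\section{Introduction}

A space has Lusternik-Schnirelmann category (LS category) at most $m$ if it is a union of $m+1$ open sets whose inclusions are null-homotopic. The notion goes back to the study of critical points in \cite{LS}. For simply connected rational spaces of finite type, F\'elix and Halperin \cite{FH} translated it into a property of Sullivan's minimal model \cite{sullivan}. Their condition makes sense without these restrictions, and it defines the category $\cat(\Lambda V)$ of any Sullivan algebra.

For a fibration $Y\to E\to X$ over a path connected base, an argument with open covers gives $\cat E+1\leq(\cat X+1)(\cat Y+1)$. The algebraic counterpart of a fibration is a relative Sullivan algebra $\Lambda Z\otimes\Lambda W$, with base $\Lambda Z$ and fiber $\Lambda W$. The dictionary between the two requires hypotheses on connectivity and finiteness, so the topological inequality does not simply carry over. F\'elix, Halperin and Thomas \cite{FHT2} asked for an algebraic bound, and Zhou supplied it.

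\begin{thm}[{Zhou \cite[Theorem 1.1]{Zhou}}]\label{main}
Let $\Lambda Z\otimes\Lambda W$ be a relative Sullivan algebra with $\cat(\Lambda Z)=m$ and $\cat(\Lambda W)=n$. Then
$$
\cat(\Lambda Z\otimes\Lambda W)\leq (m+1)(n+1)-1.
$$
If $\Lambda Z\otimes\Lambda W$ is a minimal Sullivan algebra and $n\geq 1$, then
$$
\cat(\Lambda Z\otimes\Lambda W)\leq (m+1)n.
$$
\end{thm}

Write $A=\Lambda Z\otimes\Lambda W$, let $\mm$ be its augmentation ideal, and let $I$ be the ideal generated by $Z$. Our proof starts as Zhou's does. Hess' theorem \cite{hess} turns the problem into one about modules, and the hypothesis on the base makes $A$ a homotopy retract of $A/I^{m+1}$. The main work in \cite{Zhou} comes after this. Bigraded resolutions are used to split $\Lambda^{>k}W$ off $\Lambda^{>k}W/\Lambda^{>k+n}W$ for every $k$. These splittings are then glued, by pushouts and strictified homotopies, along a descending induction over ideals of $A$.

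We need neither this family of splittings nor the gluing. For an $A$-module $M$, let $\ell(M)$ be the least $r$ such that all the restriction maps
$$
\Ext_A(\mm^p,M)\to\Ext_A(\mm^{p+r},M),\qquad p\geq 0,
$$
vanish. Then $\cat A<\ell(A)$ when the latter is finite. The long exact sequence of $\Ext$ makes $\ell$ subadditive, and the Poincar\'e lemma shows that $\ell(M)\leq r$ whenever $\mm^rM=0$. The first bound follows because $A/I^{m+1}$ has $m+1$ layers, each with $\ell\leq n+1$. The second follows by filtering with the ideals $\mm I^i$ instead of $I^i$. Besides standard homological algebra, the only inputs are Hess' theorem and the splitting of a Sullivan algebra into a minimal and a contractible factor. Both are also used in \cite{Zhou}.

The same argument gives the versions of Theorem \ref{main} for modules \cite[Theorems 3.3 and 3.4]{Zhou}, and the estimates of the Toomer invariant in \cite{Zhou} that involve $\cat(\Lambda W)$. The first bound of Theorem \ref{main} is known to be sharp, while the sharpness of the second is left open in \cite[Section 3.1]{Zhou} for $m\geq1$ and $n\geq 2$. Example \ref{sharp} settles this.

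\begin{prop}\label{sharp intro}
For all $m,n\geq 1$, the second bound of Theorem \ref{main} is attained.
\end{prop}

The tools have precedents. The subadditivity argument is a contravariant form of the ghost lemma of Kelly \cite{Kelly} and Christensen \cite{Christensen}, which is the usual way of estimating the levels of \cite{ABIM}. Kuribayashi \cite{Kur1,Kur2} bounded the category of a simply connected rational space by such a level, one that is finite only when the total cohomology is finite-dimensional. Lemma \ref{key}(i) is the analogue for Sullivan algebras of the vanishing of $\Tor(\mm^{p+1},\kk)\to\Tor(\mm^p,\kk)$ over a regular local ring, for which see \cite{Sega}. It takes the place of the resolutions of $\Lambda V/\Lambda^{>m}V$ that originate in \cite{FH}. The contribution here is the way these tools are combined to prove Theorem \ref{main}.

Section 2 fixes the definitions and states the results that we quote. Section 3.1 proves Theorem \ref{main}, its extension to modules, and Proposition \ref{sharp intro}. Section 3.2 treats the Toomer invariant.

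\section{Preliminaries}

\subsection{Notation and Conventions}

We work over a field $\kk$ of characteristic zero and impose no finiteness conditions. A CDGA is a commutative differential graded algebra concentrated in degrees $\geq 0$. A module is a $\mathbb{Z}$-graded differential module.

A \textbf{Sullivan algebra} is a CDGA $A=\Lambda V$ in which $V=V^{\geq 1}$ is the union of graded subspaces $0=V(-1)\subset V(0)\subset\cdots$ with $dV(k)\subset\Lambda V(k-1)$. It is \textbf{minimal} if $dV\subset\Lambda^{\geq 2}V$. We write $\mm_A$, or just $\mm$, for the ideal generated by $V$. Thus $\mm^p=\Lambda^{\geq p}V$ and $\mm^0=A$.

A \textbf{relative Sullivan algebra} with \textbf{base} a Sullivan algebra $B=\Lambda Z$ is a CDGA $A=B\otimes\Lambda W$ containing $B$, in which $W=W^{\geq1}$ is the union of graded subspaces $0=W(-1)\subset W(0)\subset\cdots$ with $dW(k)\subset B\otimes\Lambda W(k-1)$. Its \textbf{fiber} is $F=A/\mm_BA=(\Lambda W,\bar d)$. Both $A$ and $F$ are Sullivan algebras.

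A free CDGA $\Lambda(U\oplus dU)$, with $d:U\to dU$ bijective, is called \textbf{contractible}. Here $U$ may have elements of degree $0$. Its cohomology is $\kk$ (the Poincar\'e lemma), because the commutator of $d$ with the derivation $du\mapsto u$, $u\mapsto 0$ is multiplication by word length.

\subsection{Semifree Resolutions}

A module over a CDGA $A$ is \textbf{semifree} if it is the union of an increasing sequence of submodules, starting with $0$, whose successive quotients are free on bases of cocycles. Let $D(A)$ be the derived category of $A$-modules. \emph{Retracts are always taken in the derived category.} We use the following standard facts; see \cite[Section 6]{FHT} and \cite{Keller}.

\begin{enumerate}
\item[(a)] Every module $X$ has a semifree resolution $\widetilde X\stackrel{\simeq}{\to}X$. If $P$ is semifree, then $-\otimes_AP$ and $\Hom_A(P,-)$ are exact and preserve quasi-isomorphisms.
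\item[(b)] The graded space $\Ext_A(X,M)=H(\Hom_A(\widetilde X,M))$ is a functor on $D(A)$ in each variable, and it turns short exact sequences into long ones. Its part of degree $0$ is the set of morphisms $X\to M$ in $D(A)$.
\item[(c)] Restriction along a quasi-isomorphism of CDGAs $C\to A$ is an equivalence $D(A)\to D(C)$.
\item[(d)] A CDGA extension $A\otimes\Lambda U$ of $A$ is $A$-semifree if $U$ is the union of subspaces $0=U(-1)\subset U(0)\subset\cdots$ with $dU(k)\subset A\otimes\Lambda U(k-1)$.
\end{enumerate}
Fact (d) allows generators of degree $0$. To see it, take a basis of $U$ adapted to the filtration, give each basis element a positive integer weight exceeding that of every monomial of $\Lambda U$ in its differential, and filter by total weight.

For a submodule $X\subset M$, the exact sequence $\Ext_A(M/X,M)\to\Ext_A(M,M)\to\Ext_A(X,M)$ shows that, in $D(A)$,
\begin{equation}\label{split}
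M\to M/X\text{ has a left inverse}\iff\text{the inclusion }X\to M\text{ is zero}.
\end{equation}

\subsection{Lusternik-Schnirelmann category}

Let $A$ be a minimal Sullivan algebra, and let $A\to A\otimes\Lambda Y\stackrel{\simeq}{\to}A/\mm^{r+1}$ be a minimal relative model of the projection. The \textbf{LS category} $\cat A$ is the least $r\geq0$ for which the first map has a left inverse as a map of CDGAs. The category of an arbitrary Sullivan algebra is that of its minimal model.

\begin{defn}
Let $P$ be a semifree module over a Sullivan algebra $A$. The \textbf{module category} $\mcat_A(P)$ is the least $r\geq0$ for which $P\to P/\mm^{r+1}P$ has a left inverse in $D(A)$. The \textbf{Toomer invariant} $e_A(P)$ is the least $r\geq0$ for which this projection is injective in cohomology.
\end{defn}

The module category is due to Halperin and Lemaire \cite{HL}. Morphisms in $D(A)$ out of a semifree module are homotopy classes, so our definition agrees with the one by homotopy commutative diagrams in \cite{FHT2,Zhou}.

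\begin{thm}[{Hess \cite{hess}; \cite[Theorem 9.4]{FHT2}}]\label{Hess}
For every minimal Sullivan algebra $A$, one has $\cat A=\mcat_A(A)$.
\end{thm}

\subsection{Module Categories over a general Sullivan algebra}

Every Sullivan algebra $A$ is isomorphic to $C\otimes\Lambda(U\oplus dU)$, where $C$ is its minimal model and the second factor is contractible \cite[Theorem 14.9]{FHT}.

\begin{prop}\label{nonminimal}
Let $A$ and $C$ be as above.

(i) For every $A$-module $M$ there are isomorphisms $\Ext_A(\mm_A^p,M)\cong\Ext_C(\mm_C^p,M)$, compatible with restriction from $p$ to $p+1$.

(ii) $\cat A\leq r$ if and only if the inclusion $\mm_A^{r+1}\to A$ is zero in $D(A)$. In that case $A$ is a retract of $A/\mm_A^{r+1}$.
\end{prop}
\begin{proof}
Put $\mm_C^i=C$ for $i\leq 0$. As a complex, $\mm_A^p=\bigoplus_{j\geq0}\mm_C^{p-j}\otimes\Lambda^j(U\oplus dU)$, and the summands with $j\geq1$ are acyclic. Hence the inclusions $\mm_C^p\to\mm_A^p$ are quasi-isomorphisms, and (i) follows from (c). For the same reason, $\mm_A^{r+1}\to A$ is zero in $D(A)$ exactly when $\mm_C^{r+1}\to C$ is zero in $D(C)$. Now (ii) follows from Theorem \ref{Hess} and \eqref{split}.
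\end{proof}

\begin{rmk}
The splitting also holds for augmented Koszul-Sullivan complexes with $H^0=\kk$, where generators of degree $0$ are allowed \cite[Theorem 2.2]{Halperin}. The proofs below therefore apply unchanged when the base is of this more general kind.
\end{rmk}

\section{Main Theorems}

\subsection{Estimating the module category}

The first lemma is where the freeness of a Sullivan algebra is used.

\begin{lem}\label{key}
Let $A$ be a Sullivan algebra.

(i) If $T$ is a module with $\mm T=0$, then the restriction $\Ext_A(\mm^p,T)\to\Ext_A(\mm^{p+1},T)$ is zero for all $p\geq0$.

(ii) $\Ext_A^{-1}(\mm^p,\kk)=0$ for all $p\geq 2$.
\end{lem}
\begin{proof}
By Proposition \ref{nonminimal}(i) we may assume that $A=\Lambda V$ is minimal. We construct the classical acyclic closure $R=A\otimes\Lambda U$ in such a way that
\begin{equation}\label{closure}
R=\Lambda(U\oplus dU)\text{ is contractible, and $\mm R$ is the ideal generated by $dU$.}
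\end{equation}
Note first that \eqref{closure} implies
\begin{equation}\label{poincare}
\text{every cocycle in $\mm^{p+1}R$ is the coboundary of an element of $\mm^pR$.}
\end{equation}
Indeed, $\mm^pR=\Lambda U\otimes\Lambda^{\geq p}dU$, the differential raises word length in $dU$ by exactly one, and $H(R)=\kk$.

Start with $R_{-1}=\kk$, and suppose that $R_{k-1}=\Lambda V(k-1)\otimes\Lambda U(k-1)$ satisfies \eqref{closure} over $\Lambda V(k-1)$. Let $v$ run through a homogeneous basis of a complement of $V(k-1)$ in $V(k)$. By minimality, $dv$ is a cocycle in $\Lambda^{\geq2}V(k-1)$. So \eqref{poincare} gives $dv=dx_v$ with $x_v\in V(k-1)\cdot R_{k-1}$. Adjoin each $v$, together with a generator $u_v$ of degree $|v|-1$, and set
$$
du_v=v-x_v.
$$
The resulting CDGA $R_k$ is freely generated over $R_{k-1}$ by the $u_v$ and $du_v$. Moreover $v\equiv du_v$ modulo $V(k-1)\cdot R_k$. Hence $R_k$ satisfies \eqref{closure} over $\Lambda V(k)$, and $R=\bigcup_kR_k$ satisfies it over $A$. By (d), $R\to\kk$ is a semifree resolution.

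Now let $\mm T=0$. For any module $X$ we have $\Hom_A(\widetilde X,T)=\Hom_\kk(\widetilde X\otimes_A\kk,T)$, and (a) gives quasi-isomorphisms $\widetilde X\otimes_A\kk\leftarrow\widetilde X\otimes_AR\to X\otimes_AR$. Therefore
$$
\Ext_A(X,T)\cong\Hom_\kk\big(H(X\otimes_AR),H(T)\big),
$$
naturally in $X$. For $X=\mm^p$ we have $X\otimes_AR=\mm^pR$, so (i) follows from \eqref{poincare}. In particular, $\Ext_A^{-1}(\mm^p,\kk)$ is the dual of $H^1(\mm^pR)$. Since $\mm^pR$ vanishes in degrees below $p$, this proves (ii).
\end{proof}

\begin{defn}
For a module $M$ over a Sullivan algebra $A$, let $\ell(M)$ be the least integer $r\geq0$ such that the restriction $\Ext_A(\mm^p,M)\to\Ext_A(\mm^{p+r},M)$ is zero for every $p\geq0$. If there is no such integer, put $\ell(M)=\infty$.
\end{defn}

\begin{lem}\label{ell}
(i) If $M$ is a retract of $M'$, then $\ell(M)\leq\ell(M')$.

(ii) If $0\to M'\to M\to M''\to0$ is exact, then $\ell(M)\leq\ell(M')+\ell(M'')$.

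(iii) If $\mm^rM=0$, then $\ell(M)\leq r$.
\end{lem}
\begin{proof}
Part (i) holds because restriction is natural in $M$.

For (ii), let $r'=\ell(M')$ and $r''=\ell(M'')$ be finite, and take $\alpha\in\Ext_A(\mm^p,M)$. The restriction of $\alpha$ to $\mm^{p+r''}$ maps to zero in $\Ext_A(\mm^{p+r''},M'')$, so it comes from some $\beta\in\Ext_A(\mm^{p+r''},M')$. The restriction of $\beta$ to $\mm^{p+r''+r'}$ is zero, and hence so is that of $\alpha$.

For (iii), each of the $r$ quotients $\mm^iM/\mm^{i+1}M$, $0\leq i<r$, has $\ell\leq1$ by Lemma \ref{key}(i). Now apply (ii).
\end{proof}

From here on, $A=B\otimes\Lambda W$ is a relative Sullivan algebra with base $B=\Lambda Z$ and fiber $F$, and $\cat F=n<\infty$. We put $I=\mm_BA$. The symbols $\mm$ and $\ell$ refer to $A$, and $F$-modules are regarded as $A$-modules through $A\to F$.

\begin{thm}\label{general}
For every $m\geq0$, one has $\ell(A/I^{m+1})\leq(m+1)(n+1)$.
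\end{thm}
\begin{proof}
For each $i$ we have
$$
I^i/I^{i+1}\cong T_i\otimes F,\qquad T_i=\mm_B^i/\mm_B^{i+1},
$$
where $T_i$ is a complex of vector spaces and $A$ acts on the factor $F$. By Proposition \ref{nonminimal}(ii), $F$ is a retract of $F/\mm_F^{n+1}$. So $T_i\otimes F$ is a retract of $T_i\otimes(F/\mm_F^{n+1})$, which is annihilated by $\mm^{n+1}$. Parts (i) and (iii) of Lemma \ref{ell} give $\ell(I^i/I^{i+1})\leq n+1$. By part (ii), we may add these estimates over $0\leq i\leq m$.
\end{proof}

\begin{thm}\label{minimal}
If $A$ is a minimal Sullivan algebra and $n\geq1$, then $\ell(A/I^{m+1})\leq(m+1)n+1$ for every $m\geq0$.
\end{thm}
\begin{proof}
Consider the exact sequence
$$
\Ext_F^{-1}(\mm_F^{n+1},\kk)\to\Ext_F^0(\mm_F^{n+1},\mm_F)\to\Ext_F^0(\mm_F^{n+1},F).
$$
The left term vanishes by Lemma \ref{key}(ii), and the inclusion $\mm_F^{n+1}\to F$ is zero in the right term. So the inclusion $\mm_F^{n+1}\to\mm_F$ is zero in $D(F)$. By \eqref{split}, $\mm_F$ is a retract of $\mm_F/\mm_F^{n+1}$, a module annihilated by $\mm^n$. (This is the case $k=0$ of \cite[Lemma 3.1]{Zhou}.)

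Now put $J_i=\mm I^i=(\Lambda^iZ\otimes\Lambda^{\geq1}W)\oplus I^{i+1}$, and filter $A/I^{m+1}$ by
$$
A\supset J_0\supset J_1\supset\cdots\supset J_m\supset I^{m+1}.
$$
Minimality gives $dZ\subset I^2$ and $(d-\bar d)W\subset I\cap\mm^2=\mm I$. Hence $d(\Lambda^{i+1}Z)\subset J_{i+1}$, and
$$
d(zw)\equiv(-1)^{|z|}z\,\bar dw\pmod{J_{i+1}}\qquad\text{for }z\in\Lambda^iZ,\ w\in\Lambda^{\geq1}W.
$$
Also $IJ_i=J_{i+1}$ and $\mm\cdot\Lambda^{i+1}Z\subset J_{i+1}$. We thus have isomorphisms of $A$-modules
$$
J_i/J_{i+1}\cong(\Lambda^iZ\otimes\mm_F)\oplus\Lambda^{i+1}Z,\qquad J_m/I^{m+1}\cong\Lambda^mZ\otimes\mm_F,
$$
in which each $\Lambda^jZ$ has zero differential and $\mm$ annihilates the summand $\Lambda^{i+1}Z$. Since $n\geq1$, each of these modules is a retract of a module annihilated by $\mm^n$. By Lemma \ref{ell}, the $m+1$ quotients of the filtration below $J_0$ have $\ell\leq n$, the top quotient $A/J_0=\kk$ has $\ell\leq1$, and the total is at most $(m+1)n+1$.
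\end{proof}

Given $m$, let $N=(m+1)n$ if $A$ is minimal and $n\geq1$, and let $N=(m+1)(n+1)-1$ otherwise. The two theorems say that $\ell(A/I^{m+1})\leq N+1$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cat B=m$, the module $B$ is a retract of $B/\mm_B^{m+1}$. The functor $A\otimes_B-$ preserves quasi-isomorphisms, by (d) and (a). So $A$ is a retract of $A/I^{m+1}$, and $\ell(A)\leq N+1$. Take $p=0$ in the definition of $\ell(A)$ and restrict the identity of $A$. This shows that the inclusion $\mm^{N+1}\to A$ is zero in $D(A)$. By Proposition \ref{nonminimal}(ii), $\cat A\leq N$. Since $N\leq(m+1)(n+1)-1$ in all cases, both bounds follow.
\end{proof}

The corresponding statement for modules needs no further construction.

\begin{thm}\label{modules}
For every semifree $A$-module $P$ and every $m\geq0$, the composite $\mm^{N+1}P\to P\to P/I^{m+1}P$ is zero in $D(A)$. Consequently, if $P=A\otimes_B\overline P$ for a semifree $B$-module $\overline P$ with $\mcat_B(\overline P)=m$, then $\mcat_A(P)\leq N$.
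\end{thm}
\begin{proof}
The functor $\Phi(M)=\Hom_A(P,M\otimes_AP)$ is exact and preserves quasi-isomorphisms, and $\mm^rM=0$ implies $\mm^r\Phi(M)=0$. So the function $\ell\circ\Phi$ has the three properties in Lemma \ref{ell}. The proofs of Theorems \ref{general} and \ref{minimal} use no other property of $\ell$. With $Q=P/I^{m+1}P$, they therefore give $\ell(\Hom_A(P,Q))\leq N+1$. By adjunction,
$$
\Ext_A(\mm^p,\Hom_A(P,Q))\cong\Ext_A(\mm^p\otimes_AP,Q)=\Ext_A(\mm^pP,Q).
$$
Hence $\Ext_A(P,Q)\to\Ext_A(\mm^{N+1}P,Q)$ is zero. Applying this to the projection $P\to Q$ proves the first claim.

In the situation of the second claim, $P\to Q$ is obtained from $\overline P\to\overline P/\mm_B^{m+1}\overline P$ by applying $A\otimes_B-$, so it has a left inverse in $D(A)$. Then $\mm^{N+1}P\to P$ is itself zero, and \eqref{split} finishes the proof.
\end{proof}

The following example proves Proposition \ref{sharp intro}.

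\begin{ex}\label{sharp}
Let $m,n\geq1$. Take $B=\Lambda(x,y)$ and $A=B\otimes\Lambda(u,v)$, with
$$
|x|=2n,\quad|y|=2n(m+1)-1,\quad|u|=2,\quad|v|=2n+1,
$$
$$
dx=du=0,\qquad dy=x^{m+1},\qquad dv=u^{n+1}-xu.
$$
Then $A$ is a minimal Sullivan algebra. The quasi-isomorphism $B\to\kk[x]/(x^{m+1})$ annihilates $\mm_B^{m+1}$, while the cocycle $x^m\in\mm_B^m$ is not exact in $B$. So $\cat B=m$ by Proposition \ref{nonminimal}(ii). In the fiber $\bar dv=u^{n+1}$, and in the same way $\cat F=n$.

Sending $y$ and $v$ to zero defines a map of CDGAs from $A$ to
$$
S=\kk[x,u]/(x^{m+1},\,u^{n+1}-xu),
$$
with zero differential. The second relation is monic in $u$, so the monomials $x^iu^j$ with $i\leq m$ and $j\leq n$ form a basis of $S$. In $S$ we have $u^n\cdot u^j=xu^j$ for $j\geq1$, and hence $u^{(m+1)n}=x^mu^n\neq0$. Thus $\mm^{(m+1)n}$ contains a cocycle that is not exact in $A$, and $\cat A\geq(m+1)n$. By Theorem \ref{main}, equality holds.
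\end{ex}

\subsection{Estimating the Toomer invariant}

If the retraction coming from the base is weakened to injectivity in cohomology, the same argument bounds the Toomer invariant.

\begin{cor}
Suppose that $\cat F=n$ and $e_B(A)=m$. Then $e_A(A)\leq(m+1)(n+1)-1$. If $A$ is a minimal Sullivan algebra and $n\geq1$, then $e_A(A)\leq(m+1)n$.
\end{cor}
\begin{proof}
By Theorem \ref{modules} with $P=A$, the composite $H(\mm^{N+1})\to H(A)\to H(A/I^{m+1})$ is zero. The second map is injective by hypothesis, so the first is zero. Therefore $H(A)\to H(A/\mm^{N+1})$ is injective.
\end{proof}

These are the cases of \cite[Theorem 1.3]{Zhou} in which $\cat F=n$ is assumed. The other cases have a short proof in \cite[Section 3.2]{Zhou} that is independent of Theorem \ref{main}, and we do not repeat it.

\end{document}
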